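# Asymptotic limit of fully coupled multi-scale McKean–Vlasov systems at arbitrary interaction strength: the fading memory method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study slow–fast McKean–Vlasov systems in the diffusive scaling, with smooth coefficients that depend on both components and on their joint law. The interaction may be arbitrarily strong, so the frozen equation may have several invariant measures or may oscillate. Whenever the frozen law is attracted by a linearly stable equilibrium or cycle, we prove that the slow process converges to an explicit McKean–Vlasov diffusion. The convergence holds at the optimal rate for as long as the stable state persists, and we also identify the law of the fast motion. The limiting drift contains a collective response term and, along a cycle, a Stokes drift. In the averaging regime we describe all limits with no stability assumption, and give a necessary and sufficient condition for averaging against the invariant measure to be correct. Uniqueness of that measure is not sufficient.

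## 1. Introduction and main results

This paper is concerned with the limit $\varepsilon\to0$ of the following system in $\mathbb R^{d_1}\times\mathbb R^{d_2}$:

$$
\left\{\begin{aligned}
dX^\varepsilon_t&=\varepsilon^{-1}H\,dt+b\,dt+\sigma\,dW_t,\\
dY^\varepsilon_t&=\varepsilon^{-2}F\,dt+\varepsilon^{-1}c\,dt+\varepsilon^{-1}G\,dW_t,\\
\theta^\varepsilon_t&=\mathbb E\,\phi(X^\varepsilon_t,Y^\varepsilon_t).
\end{aligned}\right.\tag{1.1}
$$

All six coefficients are evaluated at $(X^\varepsilon_t,Y^\varepsilon_t,\theta^\varepsilon_t)$, and $W$ is a multidimensional Brownian motion. The initial law is $m_0$, with first marginal $\mu_0$.

The *order parameter* $\theta^\varepsilon_t$ takes values in a separable Hilbert space $\mathcal V$. It may be a list of moments. It may also encode the whole joint law: take $\phi(z)=e^{i\langle\cdot,z\rangle}\in L^2(\rho)$, where $\rho$ has a positive, rapidly decaying density. Suitable choices of $\rho$ cover convolution with any Schwartz kernel.

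The generator of (1.1) is $\varepsilon^{-2}L_0+\varepsilon^{-1}L_1+L_2$, where

$$
L_0=F\cdot\nabla_y+\tfrac12GG^*:\nabla_y^2,\qquad
L_1=H\cdot\nabla_x+c\cdot\nabla_y+\sigma G^*:\nabla_x\nabla_y,\qquad
L_2=b\cdot\nabla_x+\tfrac12\sigma\sigma^*:\nabla_x^2 .
$$

We call the case $L_1=0$ the *averaging regime*, and the general case the *diffusive regime*. Put $\delta=\varepsilon^2$ if $L_1=0$, and $\delta=\varepsilon$ otherwise. Holding the slow variable at its initial value gives the *frozen equation*

$$
dY_s=F(X_0,Y_s,\theta^0(s))\,ds+G(X_0,Y_s,\theta^0(s))\,dW_s,\qquad \theta^0(s)=\mathbb E\,\phi(X_0,Y_s),\qquad (X_0,Y_0)\sim m_0. \tag{1.2}
$$

Without dependence on the law, the diffusive limit is due to Pardoux and Veretennikov [15], with rates by Röckner and Xie [17]. Bezemek and Spiliopoulos [4] allowed dependence on the law of the slow variable, and left the law of the fast variable as an open problem [4, Section 7]. Several partial answers are known.

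- Li, Wu and Xie [13] treat the diffusive regime when $F$ and $G$ do not depend on $x$ and the frozen equation is a Wasserstein contraction.
- Hou, Li and Xie [11], our starting point, allow full coupling and Hölder coefficients. They treat the averaging regime and require the dependence on the fast law to be small.
- Aleksian and Ottobre [1] recently derived the same averaged equation, again in a setting with a unique frozen equilibrium.
- Delgadino, Gvalani and Pavliotis [9] allow phase transitions, in a periodic gradient model whose fast dynamics does not feel the slow variable.

Two questions thus remain: the diffusive limit under full coupling, and the limit in either regime under strong interaction. Strong interaction is the source of phase transitions [8] and collective oscillations [14, 18]. **Our contributions are the following.**

**(i) Diffusion approximation under full coupling.** We identify the limit of (1.1) and prove the optimal rate $\varepsilon$. To our knowledge this is new even for small interaction.

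**(ii) Removal of smallness.** We only need linear stability of the state that attracts the initial law. Other states may coexist with it, no gradient structure is used, and $\sigma$ may be degenerate.

**(iii) Oscillating fast laws.** The same theorem covers stable cycles. We know of no earlier limit theorem for (1.1) in which the fast law sustains its own oscillations.

**(iv) All limits in the averaging regime.** With no stability assumption, we describe every limit point on every time interval, and decide exactly when the formula of [11] is valid.

### 1.1. The invariant measure may give the wrong limit

One might hope that smallness serves only to make the invariant measure of (1.2) unique. Two examples show that more is involved.

*(i) A unique invariant measure that does not determine the limit.* Let $d_1=d_2=2$ and identify $\mathbb R^2$ with $\mathbb C$. Take $\phi=y$, $G=I$, $c=0$, $\sigma=0$ and

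$$
F=-y+A(x)\frac{(1+i)\theta}{1+|\theta|^2},\qquad A\in C_b^\infty,\quad A\ge2. \tag{1.3}
$$

If the slow variable has law $\mu$ and $\bar A=\int A\,d\mu$, the frozen mean solves $\theta'=-\theta+\bar A(1+i)\theta/(1+|\theta|^2)$. The only rest point is $0$, so there is exactly one invariant measure for each $\mu$. Every other orbit approaches the cycle $\vartheta(s)=(\bar A-1)^{1/2}e^{is}$, whose nontrivial Floquet exponent is $-\nu$ with $\nu=2(\bar A-1)/\bar A$.

On the cycle, the conditional law of $Y$ given $x$ is Gaussian with mean $A(x)\vartheta(s)/\bar A$. For $H=0$ and $b=(|y|^2,0)$, the invariant measure predicts the speed $1$. If $\mathbb EY_0\ne0$, the true speed is $1+A(x)^2(\bar A-1)/\bar A^2$, by Theorem 1.4 below.

*(ii) Global attraction is not enough in the diffusive regime.* Let $d_1=d_2=1$, $\phi=H=y$, $G=1$, $b=c=\sigma=0$ and $F=-y+\theta/(1+\theta^2)$. Then $\theta'=-\theta^3/(1+\theta^2)$, so the invariant measure attracts every solution, and $H$ is centered under it. If $\mathbb EY_0\neq0$, however, then $\theta^0(s)\sim\pm(2s)^{-1/2}$ and

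$$
\mathbb E(X^\varepsilon_t-X_0)=\varepsilon\int_0^{t/\varepsilon^2}\theta^0(s)\,ds\longrightarrow\operatorname{sgn}(\mathbb EY_0)\sqrt{2t}.
$$

The limit remembers the initial fast law. Here the equilibrium is not linearly stable.

### 1.2. New perspective: the history of the law governs the fast motion

The non-linear equation (1.2) need not forget its initial condition. A single particle in a prescribed environment always does. For a continuous path $\theta:\mathbb R\to\mathcal V$ and $x\in\mathbb R^{d_1}$, consider the linear equation

$$
dY_s=F(x,Y_s,\theta(s))\,ds+G(x,Y_s,\theta(s))\,dW_s,\qquad Y_r=y, \tag{1.4}
$$

and set $P^\theta_{r,s}f(x,y)=\mathbb Ef(x,Y_s,\theta(s))$. By Lemma 3.1, the law of $Y_s$ converges as $r\to-\infty$ to a measure $\zeta^{x,\theta}_s$, at an exponential rate $2\gamma$ that does not depend on the path. Define

$$
\Pi^\theta_sf(x)=\int f(x,y,\theta(s))\,\zeta^{x,\theta}_s(dy),\qquad
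Q^\theta_{r,s}=P^\theta_{r,s}-\Pi^\theta_s,\qquad
\Xi^\theta_sf=\int_{-\infty}^s\Pi^\theta_rL_1Q^\theta_{r,s}f\,dr. \tag{1.5}
$$

Note that $\Pi_r^\theta$ evaluates a free $\theta$-argument, such as the one in $L_1$, at $\theta(r)$. We omit the superscript when the path is clear.

If the slow variable has law $\mu$, the past of $\theta$ produces the order parameter

$$
M(\mu,\theta)(s)=\langle\mu,\Pi^\theta_s\phi\rangle. \tag{1.6}
$$

The derivative of $M$ with respect to the path is the Volterra operator $K=K^{\mu,\theta}$ given by

$$
Kh(s)=\int_{-\infty}^sK(s,r)h(r)\,dr,\qquad K(s,r)e=\big\langle\mu,\Pi_r\,(D_\theta L_0[e])\,Q_{r,s}\phi\big\rangle. \tag{1.7}
$$

**Definition 1.1.** A *state* of $\mu$ is a continuous solution of $\vartheta=M(\mu,\vartheta)$ that is either constant (an *equilibrium*) or periodic and non-constant (a *cycle*).

It is *stable with exponent* $\beta\in(0,\gamma/2]$ if every continuous solution of $h=K^{\mu,\vartheta}h$ on $(-\infty,0]$ with $|h(s)|=O(e^{\beta|s|})$ is a multiple of $\vartheta'$. It is *stable* if this holds for some $\beta$.

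A state $\vartheta$ of $\mu_0$ *attracts* $m_0$ if, for every $R>0$,

$$
\lim_{s\to\infty}\ \inf_{a\in\mathbb R}\ \sup_{s-R\le r\le s}|\theta^0(r)-\vartheta(r+a)|=0 .
$$

A state corresponds to the stationary or periodic law $\mu(dx)\zeta_s^{x,\vartheta}(dy)$ of (1.2). Stability is the analogue of the condition that all nontrivial Floquet exponents have negative real part. For equilibria, Lemma 4.2 gives a spectral test.

We record a state as a pair $(p,\tau)$, with $p$ of period $1$ and $\vartheta(s)=p(s/\tau)$. For equilibria we take $\tau=1$. Modulo time shifts, states of the same type carry the metric

$$
\operatorname{dist}(\vartheta,\tilde\vartheta)=\inf_a\|p-\tilde p(\cdot+a)\|_\infty+|\tau-\tilde\tau|.
$$

Consider the pairs $(\mu,\vartheta)$ in which $\vartheta$ is a stable state of $\mu$ of a given type, with the weak topology on $\mu$. A connected component of this space is called a *branch*.

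### 1.3. Main results: the limit at arbitrary interaction strength

For any periodic path $\vartheta=p(\cdot/\tau)$, whether or not it is a state, put

$$
\bar v(x;p,\tau)=\frac1\tau\int_0^\tau\Pi_s^\vartheta H(x)\,ds .
$$

Let $(\mu,\vartheta)$ lie on a branch $\mathcal B$ on which $\bar v$ vanishes. Along $\vartheta$, define the periodic functions

$$
v_s=\Pi_sH,\qquad \xi_s=\int_0^sv_r\,dr,\qquad \Phi_r=\int_r^\infty Q_{r,s}H\,ds,\qquad j(s)=\langle\mu,\Xi_s\phi+\xi_s\cdot\nabla_x\Pi_s\phi\rangle. \tag{1.8}
$$

The source $j$ deforms the state at order $\varepsilon$. By Lemma 4.3, the equation $h_1-Kh_1=j$ has a solution of the form

$$
h_1(s)=q(s/\tau)-\frac{\tau_1}{\tau}\,s\,\vartheta'(s),\qquad q\text{ of period }1,\quad\tau_1\in\mathbb R. \tag{1.9}
$$

For an equilibrium, $q$ is constant and $\tau_1=0$. The resulting change in the mean velocity is

$$
\mathcal R[j](x)=\frac d{d\eta}\Big|_{\eta=0}\bar v(x;p+\eta q,\tau+\eta\tau_1). \tag{1.10}
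$$

The limiting coefficients are

$$
\begin{aligned}
\bar b(\cdot\,;\mu,\vartheta)&=\frac1\tau\int_0^\tau\Big[\Pi_s(b+L_1\Phi_s)+\xi_s\cdot\nabla_xv_s\Big]ds+\mathcal R[j],\\
\bar a(\cdot\,;\mu,\vartheta)&=\frac1\tau\int_0^\tau\Pi_s\Big[(\sigma+\nabla_y\Phi_s\,G)(\sigma+\nabla_y\Phi_s\,G)^*\Big]ds .
\end{aligned}\tag{1.11}
$$

With $B$ a Brownian motion, the limit equation is

$$
d\bar X_t=\bar b(\bar X_t;\bar\mu_t,\bar\vartheta_t)\,dt+\bar a^{1/2}(\bar X_t;\bar\mu_t,\bar\vartheta_t)\,dB_t,\qquad\bar\mu_t=\operatorname{Law}(\bar X_t), \tag{1.12}
$$

where $t\mapsto(\bar\mu_t,\bar\vartheta_t)$ is required to be a continuous curve in $\mathcal B$.

**Remark 1.2.** (i) In the averaging regime, $\bar b$ and $\bar a$ are the time averages of $\Pi_sb$ and $\Pi_s(\sigma\sigma^*)$. For an equilibrium this is the formula of [11].

(ii) For an equilibrium in the diffusive regime, let $\Psi=\int_0^\infty Q_{0,s}\phi\,ds$ and $\hat k(z)=\int_0^\infty e^{-zs}K(s,0)\,ds$. Then

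$$
\bar b=\Pi(b+L_1\Phi)+D_\vartheta(\Pi^\vartheta H)\,\big(I-\hat k(0)\big)^{-1}\langle\mu,\Pi L_1\Psi\rangle .
$$

The first term is classical. The second contains the susceptibility $(I-\hat k(0))^{-1}$ of the phase. A drift of this kind, generated by $c$, was found in [13]. Under full coupling it can be present even when $c=0$.

(iii) The term $\xi_s\cdot\nabla_xv_s$ occurs only for cycles. It is the Stokes drift of the oscillating field $v_s$.

We make the following assumptions. The class $\mathscr C$ of smooth functions with polynomial growth in $y$ is defined under Notations below.

**(H1)** The functions $b,\sigma,H,c,F,G,\phi$ belong to $\mathscr C$, and $|c|\le C(1+|y|)$. The law $m_0$ has finite moments of all orders in $y$.

**(H2)** There are $\varrho,\lambda,n_0>0$ and constants $C_n$ such that, for all $(x,y,\theta)$ and $n\ge2$,

$$
GG^*\ge\varrho(1+|y|)^{-n_0}I,\qquad 2\langle F,y\rangle+(n-1)\|G\|^2\le-\lambda|y|^2+C_n .
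$$

**(H3)** (Centering.) We have $\bar v(\cdot\,;p,\tau)=0$ at every point of the branch under consideration.

**Remark 1.3.** No derivative in $\theta$ is assumed small. The uniformity in $\theta$ is harmless when the order parameter is bounded a priori, since the coefficients can then be cut off outside a ball of $\mathcal V$. Condition (H3) is void if $H=0$.

For small $\varepsilon$, solutions of (1.1) exist by the Schauder–Tychonoff theorem. Indeed, a prescribed path $\theta$ gives a well-posed SDE, and the resulting paths $\mathbb E\phi$ form a relatively compact set. The same applies to (1.2). Our results hold for every solution.

**Theorem 1.4.** *Assume (H1) and (H2). Suppose that $m_0$ is attracted by a stable equilibrium or cycle $\vartheta_0$ of $\mu_0$, and that (H3) holds on the branch $\mathcal B$ through $(\mu_0,\vartheta_0)$.*

*Then (1.12) has a maximal solution starting from $(\mu_0,\vartheta_0)$, unique in law, on an interval $[0,T_*)$ with $T_*>0$. If $T_*<\infty$, then $(\bar\mu_t,\bar\vartheta_t)$ leaves every compact subset of $\mathcal B$ as $t\uparrow T_*$. For every $T<T_*$ there are $C,\gamma_0>0$ such that the following hold for small $\varepsilon$.*

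*(i) (Law of the slow process.) For all $g\in C_b^4(\mathbb R^{d_1})$,*

$$
\sup_{t\le T}\big|\mathbb Eg(X_t^\varepsilon)-\mathbb Eg(\bar X_t)\big|\le C\,\delta\,\|g\|_4 .
$$

*(ii) (Joint law.) For each $t\le T$ there is a phase $a=a(t,\varepsilon)$ such that, for all $f=f(x,y)$ in $\mathscr C$,*

$$
\Big|\mathbb Ef(X_t^\varepsilon,Y_t^\varepsilon)-\iint f(x,y)\,\zeta_a^{x,\bar\vartheta_t}(dy)\,\bar\mu_t(dx)\Big|\le C_f\big(\delta+e^{-\gamma_0t/\varepsilon^2}\big).
$$

*(iii) (Paths.) As $\varepsilon\to0$, $X^\varepsilon$ converges to $\bar X$ in law in $C([0,T];\mathbb R^{d_1})$.*

**Theorem 1.5.** *Assume (H1), (H2) and $L_1=0$, and let $T>0$.*

*(i) Every sequence $\varepsilon\to0$ has a subsequence along which $X^\varepsilon$ converges in law in $C([0,T];\mathbb R^{d_1})$. Each limit $\bar X$ solves the martingale problem for*

$$
g\longmapsto\int\Pi_0^\theta L_2g\ \Lambda_t(d\theta).
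$$

*Here, for almost every $t$, $\Lambda_t$ is a shift-invariant probability measure carried by the solutions of $\theta=M(\bar\mu_t,\theta)$, and $\bar\mu_t=\operatorname{Law}(\bar X_t)$.*

*(ii) Suppose that each $\mu$ has a unique equilibrium $\Theta(\mu)$. Then the following are equivalent.*

- *(a) For all admissible $b,\sigma,m_0$, and along every subsequence as in (i), $\theta^\varepsilon\to\Theta(\bar\mu_\cdot)$ in $L^1(0,T;\mathcal V)$ and $\bar X$ has generator $\Pi^{\Theta(\bar\mu_t)}L_2$.*
- *(b) For all admissible $m_0$, we have $S^{-1}\int_0^S|\theta^0(s)-\Theta(\mu_0)|\,ds\to0$ as $S\to\infty$.*

**Remark 1.6.** (i) Both rates are optimal. Take $F=-y$, $G=1$, $(X_0,Y_0)=(0,1)$, and either $H=y$ or $b=y$, with all other coefficients zero. For $g=\sin$ the error is of exact order $\delta$. Example 1.1(ii) shows that linear stability cannot be replaced by global attraction.

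(ii) Consider Dawson's model with a slow field: $F=y-y^3+e(x)-\kappa(y-\theta)$, $GG^*=2$, $\phi=y$, with $\kappa>0$. By reversibility, $K(s,0)$ is $-\kappa$ times the derivative of the $\mu$-averaged autocovariance of $Y$, so it is non-negative. By Lemma 4.2, an equilibrium is stable exactly when

$$
\kappa\int\operatorname{Var}(\zeta^{x,\vartheta})\,\mu(dx)<1 .
$$

Theorem 1.4 applies to each such phase, however large $\kappa$ is.

(iii) In the model (1.3) with $H=y$ and $b=0$, the invariant measure predicts a Brownian motion. On the cycle, (1.11) gives $\bar a=I$ and

$$
\bar b(x)=\frac{(i-1)(\bar A-1)}{2\bar A^2}A(x)\Big[\nabla A(x)+\Big(\frac1{\nu-i}-1\Big)\frac{\langle\mu,A\nabla A\rangle}{\bar A}\Big].
$$

(iv) Our coefficients are smooth, whereas [11] allows Hölder coefficients and also proves strong convergence. Theorem 1.4 does not cover chaotic attractors, continua of equilibria, or times after $T_*$. For those cases we have only Theorem 1.5.

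Section 2 outlines the argument. Section 3 studies the linear equation (1.4), and Section 4 studies stable states and the limit equation. Section 5 proves an expansion for linear multi-scale systems, from which Section 6 deduces both theorems.

**Notations.** We write $\langle\mu,f\rangle=\int f\,d\mu$ and $\mathbb T=\mathbb R/\mathbb Z$, and $\|\cdot\|_l$ is the norm of $C_b^l(\mathbb R^{d_1})$. The metric

$$
\|\mu-\mu'\|_*=\sup\{\langle\mu-\mu',g\rangle:\ g\in C_b^\infty,\ \|g\|_4\le1\}
$$

is uniformly equivalent to the bounded Lipschitz metric, by mollification. It is therefore complete and induces weak convergence.

The class $\mathscr C$ consists of the smooth functions of $(x,y,\theta)$ for which each derivative, including that of order zero, is bounded by some $C(1+|y|)^n$. A family is *bounded in $\mathscr C$* if, for each derivative, one pair $(C,n)$ serves the whole family. Estimates for $\mathcal V$-valued functions follow from scalar ones by pairing with unit vectors.

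For a path $h$ we set

$$
|h|_{s,\beta}=\sup_{r\le s}e^{-\beta(s-r)}|h(r)|,\qquad\text{so that}\quad |h|_{r,\beta}\le e^{\beta(s-r)}|h|_{s,\beta}\quad(r\le s).
$$

Assumptions (H1) and (H2) are in force throughout, and constants never depend on $\varepsilon$.

## 2. Idea of method: the fading memory argument

**Step 1.** As in [11], we read (1.1) as a linear system with time-dependent coefficients. In [11] these are compared with slowly varying coefficients. The error is then fed back through the interaction, which is why the interaction must be small. We instead let the environment vary freely on the fast scale $s=t/\varepsilon^2$, and prove

$$
\mathbb Ef(X,Y)=\mathbb E\big[\Pi_s^\theta f(X)+\varepsilon\,\Xi_s^\theta f(X)\big]+O(\varepsilon^2+e^{-\gamma s})
$$

uniformly over all paths $\theta$. This is an expansion of Chapman–Enskog type. Evolution systems of measures such as $\zeta_s^{x,\theta}$ were used for averaging in [5].

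**Step 2.** The choice $f=\phi$ gives $\theta=M(\mu,\theta)+O(\delta+e^{-\gamma s})$. This equation is deterministic, its memory fades exponentially, and $M$ is smooth with no loss of derivatives. Its limit points give Theorem 1.5, by the occupation measure argument of Kurtz [12] and Artstein–Vigodner [3].

**Step 3.** Stability yields an a priori estimate for $I-K$. It keeps $\theta$ within $O(\delta)$ of a state of the current slow law. For ordinary differential equations this is the content of the theorems of Tikhonov [20] and Pontryagin–Rodygin [16]. Volterra equations were used for the stability of one-scale McKean–Vlasov equilibria by Cormier [6], and for periodic solutions in [7].

**Step 4.** Because of the factor $\varepsilon^{-1}$ in (1.1), an error $O(\varepsilon)$ in $\theta$ is still too large. A second use of the a priori estimate determines $\theta$ up to $O(\varepsilon^2)$ and an unknown phase. Integration over one corrected period removes the phase and produces (1.11).

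## 3. The frozen equation in a time-dependent environment

### 3.1. Exponential decay of all derivatives

**Lemma 3.1.** *There is $\gamma>0$ with the following properties.*

*(i) The measures $\zeta_s^{x,\theta}$ exist. If $f$ ranges over a bounded subset of $\mathscr C$, then $\Pi_s^\theta f$ and $e^{2\gamma(s-r)}Q^\theta_{r,s}f$ are bounded in $\mathscr C$, uniformly over continuous paths $\theta$ and $r\le s$. We have $(\partial_r+L_0)Q_{r,s}f=0$ and $\Pi_rQ_{r,s}f=0$. If $f=f(x,y)$, then also*

$$
\partial_s\Pi_sf=\Pi_sL_0f,\qquad\partial_sQ_{r,s}f=Q_{r,s}L_0f. \tag{3.1}
$$

*(ii) For $\theta=p(\cdot/\tau)$, the functions $\Pi_{\tau\alpha}f$ and $Q_{\tau\alpha',\tau\alpha}f$ are smooth in $(p,\tau)\in C(\mathbb T;\mathcal V)\times(0,\infty)$. For $\tau$ in a compact set, their derivatives obey bounds as in (i), possibly with a smaller rate.*

*Proof.* *Mixing.* Fix $x$ and let $V_n=1+|y|^n$. By (H2),

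$$
P_{r,s}V_n\le e^{-\lambda(s-r)/2}V_n+C_n'.
$$

On any ball, $L_0$ is uniformly elliptic and can be written in divergence form with bounded coefficients. Aronson's lower bound for the Dirichlet heat kernel [2] then gives a minorization. For each $R$, the transition probability from time $r$ to $r+1$, started in $\{|y|\le R\}$, dominates $c_R$ times Lebesgue measure on the unit ball. The constant $c_R>0$ does not depend on $x,r,\theta$.

By [10, Theorem 1.3], a kernel satisfying these drift and minorization conditions strictly contracts probability measures in a $V_2$-weighted total variation distance. The distance and the contraction ratio depend only on the constants in the two conditions, so they are common to all our one-step kernels.

Hence the law of $Y_s$ converges as $r\to-\infty$, with total variation error at most $CV_2(y)e^{-6\gamma(s-r)}$ for some $\gamma>0$. The limits have bounded moments and satisfy $\Pi_rP_{r,s}=\Pi_s$. The Cauchy–Schwarz inequality and the moment bounds now give

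$$
|Q_{r,s}f|\le C(1+|y|)^ne^{-3\gamma(s-r)}
$$

for every $f$ of polynomial growth.

*Derivatives in $y$.* The function $u(r,y)=Q_{r,s}f$ solves $\partial_ru+L_0u=0$, with terminal value $f-\Pi_sf$. We use the standard interior estimates on $[r,(r+1)\wedge s]\times B_1(y)$, which follow from energy estimates for the differentiated equation and Sobolev embedding. They bound $\partial_y^lu(r,y)$ by the supremum of $|u|$ on the cylinder and, if the cylinder reaches time $s$, by finitely many derivatives of the terminal value.

These estimates need no regularity in time. Their constants are polynomial in the local bounds on the coefficients and in the inverse ellipticity, hence polynomial in $|y|$. So all $y$-derivatives decay at rate $3\gamma$. Itô's formula gives (3.1).

*Derivatives in parameters.* Let $\tilde L_0(u)$ be a second family of operators of the same kind, and let $f=f(y)$. Put

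$$
\Delta_u=(\tilde L_0-L_0)(u)\,Q_{u,s}f .
$$

Both operators annihilate constants, so Duhamel's formula reads $\tilde P_{r,s}f-P_{r,s}f=\int_r^s\tilde P_{r,u}\Delta_u\,du$. Letting $r\to-\infty$, and then subtracting, we get

$$
\tilde\Pi_sf-\Pi_sf=\int_{-\infty}^s\tilde\Pi_u\Delta_u\,du,\qquad
\tilde Q_{r,s}f-Q_{r,s}f=\int_r^s\tilde Q_{r,u}\Delta_u\,du-\int_{-\infty}^r\tilde\Pi_u\Delta_u\,du. \tag{3.2}
$$

Suppose the coefficients depend smoothly on a parameter, uniformly in time. By (3.2), $\Pi$ and $Q$ are Lipschitz in the parameter. Using this fact for the factors with a tilde shows that they are differentiable. The derivatives are given by (3.2) with the tildes removed and $\tilde L_0-L_0$ replaced by the derivative of $L_0$.

By induction, each higher derivative is a finite sum of iterated integrals of the same kind. Each differentiation costs at most a factor $1+s-r$, which is absorbed in passing from $3\gamma$ to $2\gamma$. Leibniz's rule handles a dependence of $f$ on the parameter.

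Taking $x$ as the parameter proves (i). For (ii), take the parameter $(x,p,\tau)$ and the operators $\tau L_0$ evaluated at $p(\alpha)$, with $\alpha$ as the time variable. ∎

### 3.2. Fading memory

The operators $\Pi$ and $Q$ commute with multiplication by a function $\psi(x)$. The operator $L_1$ differentiates such a factor at most once, and $L_2$ at most twice.

**Lemma 3.2.** *Let $0<\beta\le\gamma/2$, $f\in\mathscr C$ and $\psi\in C_b^\infty$. For any continuous paths $\vartheta$ and $\theta=\vartheta+h$,*

$$
\|(\Pi_s^\theta-\Pi_s^\vartheta)(f\psi)\|_1+\|(\Xi_s^\theta-\Xi_s^\vartheta)(f\psi)\|_0\le C\|\psi\|_1|h|_{s,\beta}, \tag{3.3}
$$

$$
|M(\mu,\theta)(s)-M(\mu,\vartheta)(s)|\le C\int_{-\infty}^se^{-2\gamma(s-r)}|h(r)|\,dr, \tag{3.4}
$$

$$
|M(\mu,\theta)(s)-M(\mu,\vartheta)(s)-K^{\mu,\vartheta}h(s)|\le C|h|_{s,\beta}^2, \tag{3.5}
$$

$$
\|K^{\mu',\theta}(s,r)-K^{\mu,\vartheta}(s,r)\|\le Ce^{-\gamma(s-r)}\big(\|\mu-\mu'\|_*+|h|_{s,\beta}\big). \tag{3.6}
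$$

*Moreover, $\|K(s,r)\|+\|\partial_sK(s,r)\|\le Ce^{-2\gamma(s-r)}$. The operator $K$ maps sets bounded for $|\cdot|_{s,\beta}$ to sets that are relatively compact for locally uniform convergence on $(-\infty,s]$.*

*Proof.* Use (3.2), with the tildes referring to $\theta$. Then $\Delta_u$ is $|h(u)|e^{-2\gamma(s-u)}$ times a member of a bounded subset of $\mathscr C$. This gives (3.4). It also gives the following bounds in $\mathscr C$:

$$
(\Pi_s^\theta-\Pi_s^\vartheta)f=O(|h|_{s,\beta}),\qquad(Q_{r,s}^\theta-Q_{r,s}^\vartheta)f=O\big(e^{-\gamma(s-r)}|h|_{s,\beta}\big).
$$

A dependence of $f$ on $\theta$ changes $f$ by $O(|h(s)|)$ and leaves these bounds intact. Changing one factor at a time in (1.5) and (1.7) gives (3.3) and (3.6).

The quantity on the left of (3.5) is the $\mu$-average of

$$
\int_{-\infty}^s\Big[(\Pi_u^\theta-\Pi_u^\vartheta)\Delta_u+\Pi_u^\vartheta\big(\Delta_u-D_\theta L_0[h(u)]\,Q^\vartheta_{u,s}\phi\big)\Big]du .
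$$

The integrand is $O(e^{-2\gamma(s-u)}|h|_{u,\beta}^2)$, which proves (3.5).

The bounds on the kernel follow from Lemma 3.1. Each $K(s,r)$ is a Bochner integral of finite-rank operators, hence compact, and it is norm continuous in $(s,r)$. On compact time sets it is therefore uniformly close to its projection onto a fixed finite-dimensional subspace. The paths $Kh$ are locally equi-Lipschitz, and the distant past contributes uniformly little. The Arzelà–Ascoli theorem gives the last assertion. ∎

## 4. Stable states and regularity of the limiting coefficients

### 4.1. The linearized equation

By (3.1), a state satisfies $\vartheta'(s)=\langle\mu,\Pi_sL_0\phi\rangle$. Thus $\vartheta$, $\vartheta'$ and $\vartheta''$ are bounded, uniformly over all states. Every shift of a state is a state, so (3.5) gives $K\vartheta'=\vartheta'$.

A solution of $h=Kh$ on a half-line extends uniquely forward in time, so stability is invariant under shifts. We also note a consequence of matching phases at time $s$. For periods in a compact subset of $(0,\infty)$,

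$$
\inf_a|\vartheta-\tilde\vartheta(\cdot+a)|_{s,\beta}\le C\operatorname{dist}(\vartheta,\tilde\vartheta). \tag{4.1}
$$

**Lemma 4.1.** *Let $\vartheta_0$ be a state of $\mu_0$ that is stable with exponent $\beta$. There is $C$ such that, for every pair $(\mu,\vartheta)$ near $(\mu_0,\vartheta_0)$ in which $\vartheta$ is a state of $\mu$ of the same type,*

$$
\inf_{a\in\mathbb R}|h-a\vartheta'|_{s,\beta}\le C\,|h-K^{\mu,\vartheta}h|_{s,\beta} \tag{4.2}
$$

*for all $s$ and all continuous $h$ with $|h|_{s,\beta}<\infty$. In particular, these states are stable with exponent $\beta$.*

*Proof.* Suppose not. After shifting time and passing to a subsequence, we find $\mu_n\to\mu_0$, states $\vartheta_n$ converging locally uniformly to a shift of $\vartheta_0$, and paths $h_n$ such that

$$
|h_n|_{0,\beta}=1,\qquad|h_n-K_nh_n|_{0,\beta}\to0,\qquad\int_{-\tau_n}^0\langle h_n,\vartheta_n'\rangle\,ds=0 .
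$$

The last condition is arranged by subtracting a multiple of $\vartheta_n'$ before normalizing. Choose $r_n\le0$ with $e^{\beta r_n}|h_n(r_n)|\ge1/2$.

Suppose first that $(r_n)$ has a bounded subsequence. By (3.6) and compactness, a further subsequence of $h_n$ converges locally uniformly to a solution $h\ne0$ of the limiting equation $h=Kh$, with $|h|_{0,\beta}\le1$. By stability, $h$ is a multiple of the derivative of the limiting state. The orthogonality condition then forces $h=0$, a contradiction.

Suppose instead that $r_n\to-\infty$. Put $\tilde h_n(s)=e^{\beta r_n}h_n(r_n+s)$, so that $|\tilde h_n(s)|\le e^{-\beta s}$ and $|\tilde h_n(0)|\ge1/2$. Along a subsequence, $\vartheta_n(r_n+\cdot)$ converges to a shift $\tilde\vartheta$ of $\vartheta_0$, and $\tilde h_n$ converges to a solution $h\ne0$ of $h=K^{\mu_0,\tilde\vartheta}h$ on $\mathbb R$. By stability and forward uniqueness, $h$ is a multiple of $\tilde\vartheta'$, hence periodic. It also tends to zero at $+\infty$, which is again a contradiction. ∎

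The next criterion is the counterpart of the one in [6].

**Lemma 4.2.** *An equilibrium is stable if and only if $I-\hat k(z)$ is invertible whenever $\operatorname{Re}z\ge0$.*

*Proof.* Here $K$ is convolution with $k(s)=K(s,0)$, and $\hat k(z)$ is compact. If $\hat k(z)e=e$ with $e\neq0$ and $\operatorname{Re}z\ge0$, the real and imaginary parts of $e^{zs}e$ contradict stability.

Conversely, the bound on $k'$ gives $\hat k(z)=O(1/|z|)$ for $\operatorname{Re}z\ge-\gamma$. Invertibility therefore extends to $\operatorname{Re}z\ge-2\beta$ for some small $\beta>0$. The resolvent kernel $R$ has transform $\hat k+\hat k^2(I-\hat k)^{-1}$, so $R(s)=O(e^{-2\beta s})$ by Laplace inversion. If $|h|_{0,\beta}<\infty$ and $h=k*h$, Fubini's theorem gives $h=(I+R*)(h-k*h)=0$. ∎

### 4.2. Continuation of stable states

**Lemma 4.3.** *Let $\vartheta_0$ be a stable state of $\mu_0$. Each $\mu$ in a small ball around $\mu_0$ has, up to shifts, exactly one state of the same type in a fixed neighborhood of $\vartheta_0$, and this state is stable. Its parameters $(p,\tau)$ can be chosen Lipschitz in $\mu$ and differentiable along segments.*

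*At these states, the equation $h_1-Kh_1=j$ has a solution of the form (1.9) for every continuous $\tau$-periodic $j$ (constant $j$ for equilibria). The pair $(q,\tau_1)$ is unique up to multiples of $(p',0)$. It can be chosen as a bounded linear function of $j(\tau\,\cdot)$ that is Lipschitz in $\mu$.*

We call the map from $\mu$ to this state a *chart*.

*Proof.* For a cycle, consider the map

$$
\mathcal N(\mu;p,\tau)=\Big(p-M\big(\mu,p(\cdot/\tau)\big)(\tau\,\cdot),\ \int_0^1\langle p-p_0,p_0'\rangle\,d\alpha\Big)\in C(\mathbb T;\mathcal V)\times\mathbb R .
$$

By Lemma 3.1(ii), it is smooth in $(p,\tau)$. The map and its derivatives are affine and Lipschitz in $\mu$.

A variation $(q,\tau_1)$ of the parameters changes the path $p(\cdot/\tau)$, to first order in $|\cdot|_{s,\beta}$, by the function $h_1$ of (1.9). At a state, $\vartheta-M(\mu,\vartheta)$ vanishes identically, so varying the evaluation time $\tau\alpha$ contributes nothing. By (3.5), the first component of $D\mathcal N[q,\tau_1]$ is therefore $(h_1-Kh_1)(\tau\,\cdot)$. By Lemma 3.2, $D\mathcal N$ is a compact perturbation of the identity.

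At the base point, $D\mathcal N$ is injective. Indeed, for an element of its kernel, stability makes $h_1$ a multiple of $\vartheta_0'$. Periodicity then gives $\tau_1=0$, and the second component gives $q=0$. So $D\mathcal N$ is invertible, and the implicit function theorem applies.

Every $p$ close to $p_0$ has a small shift that annihilates the second component, by the intermediate value theorem. This gives uniqueness up to shifts. Stability follows from Lemma 4.1. The inverse of $D\mathcal N$ solves the linear equation, and stability gives the stated uniqueness of $(q,\tau_1)$.

For an equilibrium, use the map $p\mapsto p-M(\mu,p)$ on $\mathcal V$. Its derivative $I-\hat k(0)$ is invertible by Lemma 4.2. ∎

### 4.3. The limit equation

For $(\mu,\vartheta)\in\mathcal B$, put

$$
\Gamma_s=\Xi_s^\vartheta+\xi_s\cdot\nabla_x\Pi_s^\vartheta,\qquad\mathcal L^{\mu,\vartheta}=\bar b\cdot\nabla+\tfrac12\bar a:\nabla^2 .
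$$

Thus $j(s)=\langle\mu,\Gamma_s\phi\rangle$.

**Lemma 4.4.** *Assume (H3). The coefficients (1.11) are well defined and invariant under shifts of $\vartheta$. In a chart they are bounded and Lipschitz in $\mu$, with values in each $C_b^l$. Moreover,*

$$
\mathcal L^{\mu,\vartheta}g=\frac1\tau\int_0^\tau\big[\Pi_sL_2g+\Gamma_s(H\cdot\nabla g)\big]ds+\mathcal R[j]\cdot\nabla g. \tag{4.3}
$$

*Proof.* Since $\bar v$ is invariant under shifts of $p$, its derivative in the direction $(p',0)$ vanishes. So $\mathcal R$ is well defined, and it is unchanged when $\vartheta$ and $j$ are shifted together. The only other effect of a shift is to add a time-independent field $w(x)$ to $\xi_s$. The time average of $w\cdot\nabla v_s$ is zero by (H3).

It remains to treat the change in $j$. Differentiating (H3) along the segment from $\mu$ to any $\mu'$ gives

$$
\mathcal R\big[\langle\mu'-\mu,\Pi_\cdot\phi\rangle\big]=0 .
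$$

Take for $\mu'$ the image of $\mu$ under $x\mapsto x+\eta w(x)$, divide by $\eta$, and let $\eta\to0$. This gives $\mathcal R[\langle\mu,w\cdot\nabla\Pi_\cdot\phi\rangle]=0$ and proves shift invariance. The regularity follows from Lemmas 3.1(ii) and 4.3.

By periodicity and Fubini's theorem, $\Xi_s(H\cdot\nabla g)$ has the same time average as

$$
\Pi_sL_1(\Phi_s\cdot\nabla g)=\Pi_s(L_1\Phi_s)\cdot\nabla g+\Pi_s\big[H\otimes\Phi_s+\sigma G^*(\nabla_y\Phi_s)^*\big]:\nabla^2g .
$$

We have $(\partial_s+L_0)\Phi_s=v_s-H$ and $\Pi_s\Phi_s=0$. Hence

$$
\partial_s\Pi_s(\Phi_s\otimes\Phi_s)=\Pi_s\big[\nabla_y\Phi_s\,GG^*(\nabla_y\Phi_s)^*-H\otimes\Phi_s-\Phi_s\otimes H\big],
$$

and the left side has time average zero. Finally,

$$
\xi_s\cdot\nabla(v_s\cdot\nabla g)=(\xi_s\cdot\nabla v_s)\cdot\nabla g+\tfrac12\partial_s(\xi_s\otimes\xi_s):\nabla^2g,
$$

and the last term also has time average zero. Together these identities give (4.3). ∎

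We use Oleinik's theorem [19, Section 3.2] in the following form. Let $\mathcal L_t$ be a diffusion operator with non-negative diffusion matrix, whose coefficients are continuous in $t$ and bounded in every $C_b^l$. Its martingale problem is well posed. For $g\in C_b^\infty$, the backward equation has a solution with $u(t)\in C_b^\infty$ and

$$
\partial_tu+\mathcal L_tu=0,\qquad u(t_1)=g,\qquad\sup_{0\le t\le t_1}\big(\|u(t)\|_4+\|\partial_tu(t)\|_2\big)\le C\|g\|_4. \tag{4.4}
$$

No ellipticity is required.

**Lemma 4.5.** *The assertions of Theorem 1.4 about the maximal solution of (1.12) hold.*

*Proof.* Work in a chart. Given a continuous curve $\mu_t$, let $\mathcal T\mu_t$ be the marginals of the diffusion with the corresponding coefficients and the prescribed initial law. Then $\|\mathcal T\mu_t-\mathcal T\mu_0\|_*\le Ct$. Itô's formula, (4.4) and Lemma 4.4 give

$$
\|\mathcal T\mu_t-\mathcal T\mu'_t\|_*\le C\int_0^t\|\mu_r-\mu'_r\|_*\,dr .
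$$

So $\mathcal T$ is a contraction on a short time interval. By the local uniqueness in Lemma 4.3, any continuous curve in $\mathcal B$ follows the chart. This proves local existence and uniqueness. The existence time is uniform near each point of $\mathcal B$, so there is no cluster point in $\mathcal B$ at a finite maximal time. ∎

## 5. Multi-scale non-autonomous SDEs: an expansion uniform in the environment

From now on we use the fast time $s=t/\varepsilon^2$. In this section $\theta$ is any deterministic continuous path. Let $(X_s,Y_s)$ have initial law $m_0$ and generator $L_0+\varepsilon L_1+\varepsilon^2L_2$, evaluated at $\theta(s)$. By (H1) and (H2), for small $\varepsilon$ every moment of $Y_s$ is bounded uniformly in $s,\theta,\varepsilon$.

Fix $s_0\ge0$ and a random variable $U$ with $|U|\le1$, measurable with respect to the past at time $s_0$. For $s\ge s_0$ put

$$
\mathbb E_s[f]=\mathbb E\big[U\,f(X_s,Y_s,\theta(s))\big].
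$$

The weight $U$ will give access to finite-dimensional distributions.

**Theorem 5.1.** *For $f\in\mathscr C$, $\psi\in C_b^\infty(\mathbb R^{d_1})$ and $r,s\ge s_0$,*

$$
|\mathbb E_s[\psi]-\mathbb E_r[\psi]|\le C\|\psi\|_2\,\delta\,|s-r|, \tag{5.1}
$$

$$
\big|\mathbb E_s[f\psi-\Pi_s(f\psi)]\big|\le C\|\psi\|_2\big(\delta+e^{-\gamma(s-s_0)}\big), \tag{5.2}
$$

$$
\big|\mathbb E_s[f\psi-\Pi_s(f\psi)-\varepsilon\,\Xi_s(f\psi)]\big|\le C\|\psi\|_3\big(\varepsilon^2+e^{-\gamma(s-s_0)}\big). \tag{5.3}
$$

*The constants do not depend on $\theta,s_0,U$, and are uniform for $f$ in bounded subsets of $\mathscr C$.*

*Proof.* Since $L_0\psi=0$, Itô's formula gives (5.1). Applied to $Q_{r,s}(f\psi)$ as a function of $r$, it gives

$$
\mathbb E_s[f\psi-\Pi_s(f\psi)]=\mathbb E_{s_0}[Q_{s_0,s}(f\psi)]+\int_{s_0}^s\mathbb E_r\big[(\varepsilon L_1+\varepsilon^2L_2)Q_{r,s}(f\psi)\big]dr. \tag{5.4}
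$$

Lemma 3.1 now yields (5.2).

Next, $e^{2\gamma(s-r)}L_1Q_{r,s}(f\psi)$ is a combination of $\psi$ and its first derivatives, with coefficients bounded in $\mathscr C$. Apply (5.2) to it at time $r$, and then (5.1). This gives

$$
\mathbb E_r[L_1Q_{r,s}(f\psi)]=\mathbb E_s[\Pi_rL_1Q_{r,s}(f\psi)]+O\Big(\|\psi\|_3\,e^{-2\gamma(s-r)}\big(\varepsilon(1+s-r)+e^{-\gamma(r-s_0)}\big)\Big).
$$

Insert this in (5.4). The part of the integral defining $\Xi_s$ over $r<s_0$ is $O(\|\psi\|_1e^{-2\gamma(s-s_0)})$, and (5.3) follows. ∎

## 6. The non-linear multi-scale system

Given a solution of (1.1), put $\theta(s)=\theta^\varepsilon_{\varepsilon^2s}$ for $s\ge0$, and $\theta(s)=\theta(0)$ for $s<0$. Let $\mu^\varepsilon_t=\operatorname{Law}(X_t^\varepsilon)$ and $\mu(s)=\mu^\varepsilon_{\varepsilon^2s}$. The path $\theta$ is deterministic and uniformly bounded, so Section 5 applies to it. In particular, for $r,s\ge0$,

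$$
\|\mu(s)-\mu(r)\|_*\le C\delta|s-r|,\qquad|\theta(s)-M(\mu(s),\theta)(s)|\le C(\delta+e^{-\gamma s}). \tag{6.1}
$$

### 6.1. The order parameter follows the branch

Assume the hypotheses of Theorem 1.4 and fix $T<T_*$. Cover the curve $(\bar\mu_t,\bar\vartheta_t)_{t\le T}$ by finitely many charts. By local uniqueness, they agree near the curve on overlapping time intervals.

Hence, for some $\eta>0$, the charts assign a state $\vartheta^{t,\mu}$ on $\mathcal B$ to every $(t,\mu)$ with $t\le T$ and $\|\mu-\bar\mu_t\|_*\le\eta$, and $\vartheta^{t,\bar\mu_t}=\bar\vartheta_t$. This state and its coefficients (1.11) are Lipschitz in $(t,\mu)$. The periods lie in a compact subset of $(0,\infty)$.

By Lemma 4.1 and compactness, we may fix $\beta\le\gamma/4$ and decrease $\eta$ so that (4.2) holds for all these states with one constant, for both exponents $\beta$ and $2\beta$. For cycles, $|\vartheta'|_{s,2\beta}$ is also bounded below. Put

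$$
T_\varepsilon=T\wedge\inf\{t:\|\mu_t^\varepsilon-\bar\mu_t\|_*\ge\eta\}.
$$

For $s\le T_\varepsilon/\varepsilon^2$, write $\vartheta^{[s]}=\vartheta^{\varepsilon^2s,\mu(s)}$, and let $\mathcal L^{[s]}$ be the corresponding operator (4.3). By (6.1), $T_\varepsilon/\varepsilon^2\to\infty$.

**Lemma 6.1.** *There is $\gamma_0\in(0,\beta]$ such that the following holds for small $\varepsilon$. For all $0\le s_1\le T_\varepsilon/\varepsilon^2$ and $S>0$, some shift $\vartheta$ of $\vartheta^{[s_1]}$ satisfies*

$$
|\theta-\vartheta|_{s_1+S,\beta}\le C_S\big(\delta+e^{-\gamma_0s_1}\big).
$$

*Proof.* Let $D(s)=\inf_a|\theta-\vartheta^{[s]}(\cdot+a)|_{s,\beta}$, which is uniformly bounded. Fix $s_1$ and let $\vartheta$ be a shift attaining $D(s_1)$. Put $\mu=\mu(s_1)$, $h=\theta-\vartheta$ and $e_1=\delta+e^{-\gamma s_1}$.

*One window.* On $[s_1,s_1+S]$, (6.1) gives

$$
|h-M(\mu,\theta)+M(\mu,\vartheta)|\le C_Se_1 .
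$$

By (3.4) and Gronwall's inequality,

$$
|h|_{s_1+S,\beta}\le C_S\big(D(s_1)+e_1\big). \tag{6.2}
$$

By (3.5), we then have $|h-Kh|\le C_S(D(s_1)^2+e_1)$ on this window. Before the window, $|h-Kh|_{s_1,\beta}\le CD(s_1)$, with $C$ independent of $S$. So (4.2) provides $a\in\mathbb R$ with

$$
|h-a\vartheta'|_{s_1+S,\beta}\le Ce^{-\beta S}D(s_1)+C_S\big(D(s_1)^2+e_1\big).
$$

For an equilibrium we take $a=0$. For a cycle, (6.2) and the lower bound on $\vartheta'$ give $|a|\le C_S(D(s_1)+e_1)$.

Replacing $\vartheta+a\vartheta'$ by $\vartheta(\cdot+a)$ costs $Ca^2$. Passing to $\vartheta^{[s_1+S]}$ costs $C_S\delta$, by (4.1) and (6.1). Now fix $S$ so that $Ce^{-\beta S}\le1/4$. As long as $s_1+S\le T_\varepsilon/\varepsilon^2$, we obtain

$$
D(s_1+S)\le\tfrac14D(s_1)+C_1\big(D(s_1)^2+\delta+e^{-\gamma s_1}\big). \tag{6.3}
$$

*The initial layer.* Itô's formula for $P^{\theta^0}_{r,s}\phi$ gives

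$$
|\theta(s)-\theta^0(s)|\le C\int_0^s\big(|\theta(r)-\theta^0(r)|+\varepsilon\big)dr .
$$

Thus $\theta\to\theta^0$ locally uniformly on $[0,\infty)$. For fixed $s_*\ge R$ it follows that

$$
\limsup_{\varepsilon\to0}D(s_*)\le Ce^{-\beta R}+\inf_a\sup_{s_*-R\le r\le s_*}|\theta^0(r)-\vartheta_0(r+a)| .
$$

Let $\eta_1=1/(4C_1)$. Since $\vartheta_0$ attracts $m_0$, we can fix $R$ and then $s_*$ so that, for small $\varepsilon$,

$$
D(s_*)\le\eta_1,\qquad C_1(\delta+e^{-\gamma s_*})\le\eta_1/2 .
$$

*Iteration.* By (6.3) and induction, $D_n=D(s_*+nS)$ stays below $\eta_1$ and satisfies

$$
D_{n+1}\le\tfrac12D_n+C_1\big(\delta+e^{-\gamma(s_*+nS)}\big).
$$

Choose $0<\gamma_0<\min(\beta,S^{-1}\log2)$. Then $D(s)\le C(\delta+e^{-\gamma_0s})$ at the times $s_*+nS$. The bound extends to intermediate times by (6.2) and (4.1), and to $s\le s_*$ by boundedness. Since (6.2) holds for every window length, the lemma follows. ∎

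### 6.2. The displacement over one period

**Lemma 6.2.** *Let $s_0\le s_1\le T_\varepsilon/\varepsilon^2$ and $\omega=e^{-\gamma_0(s_1-s_0)}$. There is a number $\tau_\varepsilon=\tau_\varepsilon(s_1)$, lying between two fixed positive constants, such that for all $g\in C_b^\infty$,*

$$
\Big|\mathbb E_{s_1+\tau_\varepsilon}[g]-\mathbb E_{s_1}[g]-\varepsilon^2\tau_\varepsilon\,\mathbb E_{s_1}\big[\mathcal L^{[s_1]}g\big]\Big|\le C\,\delta\,(\varepsilon^2+\omega)\,\|g\|_4 .
$$

*Proof.* Assume $\|g\|_4\le1$, and let $S$ exceed twice all the periods. Take $\vartheta$ from Lemma 6.1, and put $\mu=\mu(s_1)$ and $h=\theta-\vartheta$. Translate time so that $s_1=0$. Then $s_0\le0$, $\vartheta=p(\cdot/\tau)$, and

$$
|h|_{S,\beta}\le C(\delta+\omega),\qquad e^{-\gamma(s-s_0)}\le\omega e^{\beta|s|}\quad(s\ge s_0). \tag{6.4}
$$

By (5.2), (3.3) and (5.1), for $s_0\le s\le S$,

$$
\mathbb E_s[f\psi]=\mathbb E_0[\Pi_s^\vartheta(f\psi)]+O\big((\delta+\omega)e^{\beta|s|}\|\psi\|_2\big). \tag{6.5}
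$$

If $L_1=0$, then $\frac d{ds}\mathbb E_s[g]=\varepsilon^2\mathbb E_s[L_2g]$. Integrating (6.5) over $[0,\tau]$ proves the lemma with $\tau_\varepsilon=\tau$. From now on $\delta=\varepsilon$.

*Step 1: expansion of observables.* We have

$$
\mathbb E_s[\psi]-\mathbb E_0[\psi]=\int_0^s\mathbb E_r[\varepsilon H\cdot\nabla\psi+\varepsilon^2L_2\psi]\,dr .
$$

Applying (6.5) to $H\cdot\nabla\psi$ gives

$$
\mathbb E_s[\psi]=\mathbb E_0[\psi+\varepsilon\,\xi_s\cdot\nabla\psi]+O\big((\varepsilon^2+\omega)e^{\beta|s|}\|\psi\|_3\big).
$$

In (5.3), use this for the term $\Pi_s^\theta(f\psi)$, and use (5.1) for the term $\varepsilon\,\Xi_s^\theta(f\psi)$. In the terms that carry a factor $\varepsilon$, we may replace $\theta$ by $\vartheta$, by (3.3) and (6.4). We obtain, for $s_0\le s\le S$,

$$
\mathbb E_s[f\psi]=\mathbb E_0\big[\Pi_s^\theta(f\psi)+\varepsilon\,\Gamma_s(f\psi)\big]+O\big((\varepsilon^2+\omega)e^{\beta|s|}\|\psi\|_3\big). \tag{6.6}
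$$

*Step 2: the order parameter to second order.* Take $f=\phi$, $\psi=1$ and $U=1$ in (6.6). Then

$$
\theta(s)=M(\mu,\theta)(s)+\varepsilon j(s)+O\big((\varepsilon^2+\omega)e^{\beta|s|}\big).
$$

This also holds for $s<s_0$, because there $\omega e^{\beta|s|}\ge1$ and all terms are bounded. By (3.5) and (6.4),

$$
|h-Kh-\varepsilon j|_{S,2\beta}\le C(\varepsilon^2+\omega).
$$

Let $h_1$, $q$ and $\tau_1$ be as in (1.9). The last two are uniformly bounded by Lemma 4.3. Apply (4.2) with exponent $2\beta$ to $h-\varepsilon h_1$. This gives $a$ with

$$
|h-\varepsilon h_1-a\vartheta'|_{S,2\beta}\le C(\varepsilon^2+\omega),\qquad|a|\le C(\varepsilon+\omega).
$$

Define the corrected period and the corrected path by

$$
\tau_\varepsilon=\tau+\varepsilon\tau_1,\qquad\vartheta^\varepsilon(s)=(p+\varepsilon q)\big((s+a)/\tau_\varepsilon\big).
$$

The function $j$ is Lipschitz by (3.1), and $Kh_1$ is locally Lipschitz by Lemma 3.2. So $q$ is uniformly Lipschitz. Since $p''$ is bounded, Taylor's formula gives

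$$
\vartheta^\varepsilon=\vartheta+\varepsilon h_1+a\vartheta'+O\big((\varepsilon^2+a^2)(1+s^2)\big).
$$

Therefore

$$
|\theta-\vartheta^\varepsilon|_{S,2\beta}\le C(\varepsilon^2+\omega). \tag{6.7}
$$

*Step 3: integration over the corrected period.* The path $\vartheta^\varepsilon$ has period $\tau_\varepsilon$, so an integral over $[0,\tau_\varepsilon]$ does not depend on its phase $a$. By (3.3), (6.7), (H3) and (1.10), uniformly in $x$,

$$
\int_0^{\tau_\varepsilon}\Pi_s^\theta H\,ds=\tau_\varepsilon\,\bar v(\cdot\,;p+\varepsilon q,\tau_\varepsilon)+O(\varepsilon^2+\omega)=\varepsilon\tau_\varepsilon\mathcal R[j]+O(\varepsilon^2+\omega).
$$

Now apply (6.6) to $H\cdot\nabla g$ and (6.5) to $L_2g$:

$$
\begin{aligned}
\mathbb E_{\tau_\varepsilon}[g]-\mathbb E_0[g]&=\int_0^{\tau_\varepsilon}\mathbb E_s[\varepsilon H\cdot\nabla g+\varepsilon^2L_2g]\,ds\\
&=\varepsilon^2\,\mathbb E_0\Big[\tau_\varepsilon\mathcal R[j]\cdot\nabla g+\int_0^{\tau_\varepsilon}\big(\Gamma_s(H\cdot\nabla g)+\Pi_s^\vartheta L_2g\big)ds\Big]+O\big(\varepsilon(\varepsilon^2+\omega)\big).
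\end{aligned}
$$

The last integrand is bounded, and $\tau_\varepsilon-\tau=O(\varepsilon)$. By (4.3), the bracket equals $\tau_\varepsilon\mathcal L^{\mu,\vartheta}g+O(\varepsilon)$. ∎

### 6.3. Convergence along a stable branch

*Proof of Theorem 1.4.* The limit equation was treated in Lemma 4.5. Write $\bar{\mathcal L}_t=\mathcal L^{\bar\mu_t,\bar\vartheta_t}$.

*(i)* Fix $t_0\le t_1\le T_\varepsilon$ and $g\in C_b^\infty$ with $\|g\|_4\le1$. Let $u$ solve (4.4) for $\bar{\mathcal L}_t$. Put

$$
r_0=s_0=t_0/\varepsilon^2,\qquad r_{k+1}=r_k+\tau_\varepsilon(r_k),\qquad u_k=u(\varepsilon^2r_k),
$$

stopping at the last index for which $\varepsilon^2r_k\le t_1$. Lemma 6.2, applied to $u_{k+1}$, gives

$$
\mathbb E_{r_{k+1}}[u_{k+1}]-\mathbb E_{r_k}[u_k]=\int_{\varepsilon^2r_k}^{\varepsilon^2r_{k+1}}\mathbb E_{r_k}\big[\mathcal L^{[r_k]}u_{k+1}-\bar{\mathcal L}_tu(t)\big]dt+O\big(\delta(\varepsilon^2+e^{-\gamma_0(r_k-s_0)})\big).
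$$

In the integral, $\|u_{k+1}-u(t)\|_2\le C\varepsilon^2$. The coefficients of the two operators differ by at most $C(\delta+\|\mu_t^\varepsilon-\bar\mu_t\|_*)$.

There are $O(\varepsilon^{-2})$ steps, and the exponentials have a bounded sum. The final incomplete step costs $O(\delta)$, by (5.1). Summing over $k$ yields

$$
\big|\mathbb E[Ug(X_{t_1}^\varepsilon)]-\mathbb E[Uu(t_0,X_{t_0}^\varepsilon)]\big|\le C\delta+C\int_{t_0}^{t_1}\|\mu_t^\varepsilon-\bar\mu_t\|_*\,dt. \tag{6.8}
$$

For $t_0=0$ and $U=1$, the second expectation is $\langle\bar\mu_{t_1},g\rangle$. Taking the supremum over $g$ and using Gronwall's inequality gives $\|\mu_t^\varepsilon-\bar\mu_t\|_*\le C\delta$ on $[0,T_\varepsilon]$. Once $C\delta<\eta$, this forces $T_\varepsilon=T$. Mollification extends the bound to $g\in C_b^4$.

*(ii)* Let $s=t/\varepsilon^2$. By Lemma 6.1, part (i) and (4.1), some shift of $\bar\vartheta_t$ is within $C(\delta+e^{-\gamma_0s})$ of $\theta$ in $|\cdot|_{s,\beta}$. Combine this with (5.2), (3.3) and part (i).

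*(iii)* The right side of (6.8) is now $O(\delta)$. Take for $U$ a product of smooth bounded functions of $X^\varepsilon$ at earlier times. Induction on the number of times gives convergence of the finite-dimensional distributions.

For tightness, by Kolmogorov's criterion it suffices to show, in fast time, that

$$
\|X_{s'}-X_s\|_{L^4}\le C\varepsilon\sqrt{s'-s},\qquad0\le s\le s'\le T/\varepsilon^2. \tag{6.9}
$$

For bounded $s'-s$ this follows directly from (1.1). Let $s'-s\ge1$ and put $\Phi^\theta_r=\int_r^\infty Q^\theta_{r,u}H\,du$. This function is deterministic and bounded in $\mathscr C$, and it solves $(\partial_r+L_0)\Phi_r^\theta=\Pi_r^\theta H-H$. Itô's formula for $X_r+\varepsilon\Phi_r^\theta(X_r,Y_r)$ and the Burkholder inequality give

$$
\Big\|X_{s'}-X_s-\varepsilon\int_s^{s'}\Pi_r^\theta H(X_r)\,dr\Big\|_{L^4}\le C\big(\varepsilon+\varepsilon^2(s'-s)+\varepsilon\sqrt{s'-s}\big).
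$$

Cut $[s,s']$ into consecutive intervals, where the interval starting at $r$ has the period of $\vartheta^{[r]}$ as its length. On such an interval, $X$ moves by $O(\varepsilon)$ in $L^4$. By Lemma 6.1, (3.3) and (H3), the integral over it is $O(\varepsilon+e^{-\gamma_0r})$ in $L^4$. The incomplete last interval contributes $O(1)$.

The whole integral is thus $O(1+\varepsilon(s'-s))$. Since $\varepsilon^2(s'-s)\le T$, (6.9) follows. ∎

### 6.4. Limits without any stability assumption

*Proof of Theorem 1.5.* *(i)* Since $H=0$, the moment bounds make $X^\varepsilon$ tight. Pass to a convergent subsequence. By (6.1), $\mu_t^\varepsilon\to\bar\mu_t$ uniformly in $t\le T$.

The joint laws on $[0,T]$ are tight, with bounded moments in $y$. So $\theta^\varepsilon_t$ stays in a fixed compact set $\mathcal K\subset\mathcal V$. By Itô's formula, $\theta$ is uniformly Lipschitz in fast time. Redefine it to be constant after $T/\varepsilon^2$. Then all the paths

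$$
\theta_{[t]}=\theta(t/\varepsilon^2+\cdot)
$$

lie in one compact, shift-invariant set $\Omega\subset C(\mathbb R;\mathcal K)$. Along a further subsequence, the images of Lebesgue measure under $t\mapsto(t,\theta_{[t]})$ converge weakly on $[0,T]\times\Omega$ to a measure $dt\,\Lambda_t(d\theta)$.

Shifting the path by $a$ amounts to changing $t$ by $\varepsilon^2a$. Hence $\Lambda_t$ is shift-invariant for almost every $t$.

The function $(t,\theta)\mapsto|\theta(0)-M(\bar\mu_t,\theta)(0)|$ is continuous by (3.4), and its integral against the limit measure vanishes by (6.1). By shift invariance, $\Lambda_t$ is carried by the solutions of $\theta=M(\bar\mu_t,\theta)$.

Let $g\in C_b^\infty$, and let $U$ be a bounded continuous function of finitely many values of $X^\varepsilon$ up to time $t_0$. By (5.2),

$$
\mathbb E\big[U\big(g(X_{t_1}^\varepsilon)-g(X_{t_0}^\varepsilon)\big)\big]=\int_{t_0}^{t_1}\mathbb E\big[U\,\Pi_0^{\theta_{[t]}}L_2g(X_t^\varepsilon)\big]dt+O(\varepsilon^2).
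$$

The functions $(t,\theta)\mapsto\mathbb E[U\,\Pi_0^\theta L_2g(X_t^\varepsilon)]$ are equicontinuous, by (3.3) and (5.1). They converge pointwise, hence uniformly on $[t_0,t_1]\times\Omega$. Passing to the limit gives the martingale problem.

*(ii)* To see that (a) implies (b), take $b=\sigma=0$. Then $\theta_t^\varepsilon=\theta^0(t/\varepsilon^2)$ and $\bar\mu_t=\mu_0$.

Conversely, assume (b). A solution of $\theta=M(\mu,\theta)$ is the order parameter of (1.2) started from $\mu(dx)\zeta_0^{x,\theta}(dy)$. By shift invariance, (b) and dominated convergence,

$$
\int|\theta(0)-\Theta(\bar\mu_t)|\,\Lambda_t(d\theta)=\lim_{S\to\infty}\int\frac1S\int_0^S|\theta(s)-\Theta(\bar\mu_t)|\,ds\,\Lambda_t(d\theta)=0 .
$$

So $\Lambda_t$ is the Dirac mass at the constant path $\Theta(\bar\mu_t)$, which identifies the generator. Convergence of Young measures to Dirac masses implies convergence in measure. Since $\theta^\varepsilon$ is bounded, it converges in $L^1$. This limit does not depend on the further subsequence, and (a) follows. ∎
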